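\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\NUE}{\mathit{NUE}}
\newcommand{\MF}{\mathit{MF}}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[Non-uniquely ergodic interval exchanges with flips]{The Hausdorff dimension of non-uniquely ergodic interval exchange transformations with flips}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the minimal, non-uniquely ergodic exchanges of $n$ intervals with flips form a set of Hausdorff dimension at most $n-2$, and exactly $n-2$ if $n\ge 8$. For $n\ge8$ this is strictly less than the dimension of the set of all minimal exchanges with flips.
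\end{abstract}
\maketitle

\section{Introduction}
\subsection{The results}
An interval exchange transformation with flips (fIET) cuts an interval into $n$ pieces and reassembles them by isometries, turning at least one piece over. Such maps describe oriented measured foliations of non-orientable surfaces. For fixed combinatorics they are parametrized by a simplex of dimension $n-1$.

Without flips, almost every irreducible interval exchange transformation (IET) is minimal \cite{Ke1} and uniquely ergodic \cite{Ma1,Ve}. Minimal IETs that are not uniquely ergodic exist \cite{Ke2}, and their size is known: on $d\ge4$ intervals they form a set of Hausdorff dimension $d-\frac32$. This is due to Athreya and Chaika \cite{AtCh} for $d=4$ and to Chaika and Masur \cite{ChMa} in general, with an upper bound based on \cite{Ma2}. With flips, minimality itself is exceptional.

\begin{theorem*}[Nogueira \cite{No}]
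For every irreducible signed permutation with a flip, the length vectors giving no periodic point form a Lebesgue null set.
\end{theorem*}

Let $\MF_n$ be the set of minimal fIETs on $n$ intervals, and let $\NUE_n\subset\MF_n$ consist of those that are not uniquely ergodic. Both sets are null, so it is natural to compare them by dimension. Skripchenko and Troubetzkoy \cite{SkTr} proved that
$$n-2\le \Hdim(\MF_n)<n-1,\qquad \Hdim(\NUE_n)\ge\Big[\frac{n-1}2\Big]-1 .$$
Their lower bounds use towers over orientation-preserving $(n-1)$-IETs. Combined with \cite{AtCh,ChMa}, this construction gives $\Hdim(\NUE_n)\ge n-\frac52$ for $n\ge5$, and it cannot give more. Linero Bas and Soler L\'opez constructed further examples \cite{LiSo1} and showed that $\NUE_4$ is empty \cite{LiSo2}. We know of no earlier upper bound on the dimension of $\NUE_n$ for general $n$ other than the one inherited from $\MF_n$.

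We determine this dimension.

\begin{theorem}\label{upperthm}
For every $n\ge2$ we have $\Hdim(\NUE_n)\le n-2$.
\end{theorem}

\begin{theorem}\label{exact}
For every $n\ge 8$,
$$\Hdim(\NUE_n)=n-2 .$$
This dimension is attained by maps that are discontinuous at all $n-1$ division points.
\end{theorem}

The same construction gives an analogue, in terms of dimension, of the theorem of Masur and Veech.

\begin{theorem}\label{typical}
For every $n\ge8$ we have $\Hdim(\NUE_n)<\Hdim(\MF_n)$. Thus minimal fIETs are uniquely ergodic outside a subset of strictly smaller dimension.
\end{theorem}

For $n=5,6,7$ we only obtain $n-\frac52\le\Hdim(\NUE_n)\le n-2$.

The codimension one in Theorem \ref{upperthm} is the sum of two halves. One comes from non-orientability: the suspension of an fIET has one fewer vertical parameter than it has horizontal parameters. The other is the cost of divergence under the Teichm\"uller flow, as in \cite{Ma2}. To add the two, we count rational fIETs by their vertical parameters and estimate the cost of divergence in those parameters. Counting by cylinder diagrams is familiar from \cite{Zo}, and the use of Delaunay cells from \cite{MaSm}.

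For the lower bound we renormalize a family of tori joined by short slits, two of which reverse orientation. The lengths of these two slits can be controlled independently, and each costs half a dimension. The scheme is in the spirit of \cite{Ch,ChMa}, and the second invariant measure arises as in \cite{Ke2}.

Section \ref{Def} contains definitions and the known results that we use. Section \ref{Channels} proves a volume estimate for horizontal separatrices, and Section \ref{upper} deduces Theorem \ref{upperthm}. Section \ref{Induction} describes the renormalization. Section \ref{lower} proves Theorems \ref{exact} and \ref{typical}.

\section{Definitions and known results}\label{Def}
\subsection{Exchanges of intervals and of arcs}
A signed permutation on $n$ letters and a vector $\lambda\in\R_+^n$ define a piecewise isometric bijection of an interval, up to finitely many points, which we ignore. It is \emph{minimal} if all infinite orbits are dense. As in \cite{SkTr}, we regard $\MF_n$ and $\NUE_n$ as subsets of the disjoint union of the simplices $\{\sum\lambda_i=1\}$, taken over irreducible signed permutations with a flip. We usually work with the cones over these sets, whose dimension is larger by one.

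A non-minimal exchange has an invariant finite union of intervals of neither zero nor full measure (see \cite{NoPiTr}). We say that $f$ \emph{induces} $g$ if, up to rescaling, $g$ is the first return map of $f$ to a finite union of intervals that every orbit meets in bounded time. Inducing preserves both minimality and unique ergodicity, in both directions.

A \emph{circle exchange} $g_\xi$ with $m$ arcs is defined in the same way on a circle. Its parameter $\xi\in\R^{m+1}$ consists of the lengths $\xi_1,\dots,\xi_m$ of the arcs and the displacement $\xi_0$ of the image of the first arc.

\begin{lemma}\label{circle}
Let $f\in\MF_n$ have rationally independent lengths $\lambda$. Then $f$ induces a circle exchange $g_\xi$ with at most $n-1$ arcs and at least one flip, and $\lambda=A\xi$ for an integer matrix $A$.
\end{lemma}
\begin{proof}
There are a point $a$, rationally independent of $\lambda$, and $k\ge1$ such that $f^k$ preserves orientation at $a$ and no $f^j(a)$ with $0<j<k$ lies between $a$ and $b=f^k(a)$. Indeed, if some interval is not flipped, take $k=1$. Otherwise take $k=2$ and use that a dense orbit is not monotone.

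Glue the ends of the interval between $a$ and $b$. The first return map to this circle is a local isometry except at the first preimages of the $n-1$ division points of $f$. So it is a circle exchange $g_\xi$, and the coordinates of $\xi$ are integer combinations of those of $\lambda$. Let $d$ be an endpoint of an arc. Each $\lambda_i$ is a sum of lengths of floors of the return towers, hence an integer combination of $\xi$ and $a-d$. By independence the coefficient of $a-d$ vanishes. Thus $\lambda=A\xi$, and $A$ is an invertible $n\times n$ matrix.

All coincidences in this construction are identities in $\lambda$, so it persists for nearby length vectors. If $g_\xi$ had no flip, its $j$th iterate would move every point by $j\xi_0$ plus an integer combination of $\xi_1,\dots,\xi_m$. Then almost every fIET near $f$ would have no periodic point, contrary to Nogueira's theorem.
\end{proof}

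\subsection{Flat surfaces}
Take the product of the circle with $[0,1]$ and glue the top to the bottom by $g_\xi$. This gives a closed flat surface $X=X(\xi)$, with a finite set $\Sigma$ of vertices coming from the endpoints of the arcs. Its changes of charts have the form $(z_1,z_2)\mapsto(\pm z_1+c_1,z_2+c_2)$. Hence the upward vertical flow and the closed form $dz_2$ are well defined. A \emph{saddle connection} is a straight segment between vertices with no vertex in its interior. Let $X_R$ be obtained from $X$ by applying $\operatorname{diag}(R,R^{-1})$.

The $m$ arcs and one segment across the cylinder cut $X$ into a single cell. Its boundary is twice the sum of the flipped arcs. So if $g_\xi$ has a flip, then $X$ is non-orientable and
\begin{equation}\label{dimension}
\dim H^1(X,\Sigma;\R)=m .
\end{equation}

Masur's criterion \cite[Theorem 1.1]{Ma2} says that a translation surface whose vertical flow is minimal and not uniquely ergodic diverges in moduli space under the Teichm\"uller flow. A non-minimal vertical flow has a vertical saddle connection. Applying these facts to the orientation cover of $X(\xi)$ gives the following.

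\begin{theorem*}[\cite{Ma2}]
If $g_\xi$ is minimal and not uniquely ergodic, then the length of the shortest saddle connection of $X(\xi)_R$ tends to $0$ as $R\to\infty$.
\end{theorem*}

An \emph{empty square} is an immersed square with horizontal and vertical sides and no vertex in its interior. On a translation surface without horizontal or vertical saddle connections, the convex hulls of the vertices on the boundaries of maximal empty squares form a cell decomposition \cite[Section 2]{Gu}. Its faces are triangles and quadrilaterals whose vertices lie on different sides of the corresponding square. In the next lemma lengths are measured in the maximum norm.

\begin{lemma}\label{square}
Fix $m$ and a positive lower bound for the area. For every large $K$ there are $\e_K>0$ and $H_K$ with the following property. If a flat surface homeomorphic to $(X,\Sigma)$, with charts as above, has a saddle connection of length at most $\e_K$, then for some $H\in[2,H_K]$ it has an empty square of side at least $1/H$ whose boundary contains two distinct points $A,B$ over $\Sigma$ at distance at most $H^{-K}$, with $A$ on a vertical side and $B$ on a horizontal side.
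\end{lemma}
\begin{proof}
Pass to the orientation cover. Rotating it by small angles and taking a limit, we may assume that the decomposition exists. It has at most $b=b(m)$ edges, and by the area bound one of them has length bounded below. A shortest saddle connection spans an empty square. So it is an edge, or a diagonal of a face whose edges are no longer than itself.

For one of the numbers $H=2^{K^j}$, $1\le j\le b+1$, no edge has length in $(H^{-K},H^{-1})$. If $K$ is large and $\e_K$ is small, there are edges with lengths on both sides of this interval. By connectedness, some face has edges of both kinds. Its short edge joins adjacent sides of its square.
\end{proof}

\section{The volume estimate}\label{Channels}
In this section $c,C>0$ depend only on $m$.

\subsection{Diagrams}
Suppose that every vertical leaf of our surface is closed or is a saddle connection. The vertical saddle connections form a graph $\Gamma$, whose complement consists of annuli and M\"obius bands. Each boundary circle of a component is a cyclic word in the edges of $\Gamma$. We call the occurrences of vertices on it \emph{corners}. Distinguish one corner on each boundary circle of each annulus. These combinatorial data form a \emph{diagram} $D$. There are finitely many diagrams.

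Let $y_e$ be the length of the edge $e$, and let $\ell_j$ be the length of a boundary circle of the $j$th component. Horizontal leaves carry one boundary circle of an annulus to the other by a shift $t_j\in[0,\ell_j)$, measured from the distinguished corners. In a M\"obius band they shift the boundary circle by $\ell_j/2$. The surface is determined by $D$, the widths of the components, and the vector $y=(y_e,t_j)$. This vector lies in the linear space $V_D$ defined by the equality of the two boundary lengths of each annulus. Integration along the edges and along one arc across each annulus gives an isomorphism $H^1(X,\Sigma;\R)\to V_D$ that takes integer classes to integer vectors.

A horizontal separatrix starts at each corner. Its successive crossings $z_1,z_2,\dots$ with $\Gamma$ depend only on $D$ and $y$.

\begin{definition*}
A \emph{$(u,w)$-channel} is an initial piece $z_1,\dots,z_N$ of a horizontal separatrix such that $z_1,\dots,z_{N-1}$ are at distance at least $u$ from both ends of their edges, and $z_N$ is at a distance in $(0,w]$ from an end of its edge.
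\end{definition*}

We call the former distances the \emph{margins} and the last one the \emph{error}. They are rational linear forms in $y$, determined by the itinerary. The starting corner, the itinerary and these forms make up the \emph{type} of the channel.

Given powers of two $Y_e$, put $Y=\min_e Y_e$ and define convex subsets of $V_D$ by
\begin{align*}
\B&=\{Y_e\le y_e\le2Y_e,\ 0\le t_j\le\ell_j\},\\
\B^+&=\{Y_e/2\le y_e\le4Y_e,\ -\ell_j\le t_j\le2\ell_j\}.
\end{align*}
We call $\B$ a \emph{box}. Fix positive numbers $u_i,w_i$, $1\le i\le k$, with
\begin{equation}\label{scales}
u_1\le Y,\qquad w_i\le u_i/8,\qquad u_{i+1}\le w_i .
\end{equation}

\subsection{Opening a channel}
\begin{lemma}\label{open}
Suppose that $y\in\B$ lies on no rational hyperplane and has a $(u_i,w_i)$-channel for each $i\le k$. Let $\chi$ be the error of the $k$th channel. There is $v\in V_D$ with $|\chi(v)|\ge cu_k$ such that
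$$|\psi(v)|\le(|\psi(y)|+u_k)/8$$
whenever $\psi$ is one of $y_e,\ell_j,t_j$ or a margin or error of one of these channels.
\end{lemma}
\begin{proof}
Write $u=u_k$. Mark on $\Gamma$ the vertices, the first crossing of every separatrix, and all crossings of the $k$ channels. The marked crossings of a separatrix form an initial piece, and all but the last have margins at least $u$. The marked points cut $\Gamma$ into \emph{gaps}, whose lengths are linear forms in $y$.

Suppose that two marked crossings of one separatrix lie on the same edge, have the same direction, and are less than $u$ apart. Follow both backwards. The margins of the later one keep them on the same edges, until the earlier one reaches its corner. This contradicts those margins. As all edges have length at least $u$, an arc of length $\ell$ on a boundary circle contains at most $C(1+\ell/u)$ gaps.

Horizontal passage through the components matches the marked points on boundary circles in pairs. The only exceptions are the last marked crossings of separatrices, seen from the far side. Arcs between consecutive matched points have equal lengths on the two sides. This gives linear relations between gaps. All but at most $C$ of them equate two gaps, and the others have at most $C$ terms. Follow a gap along the separatrix through one of its ends. We find that the two-term relations equate it to a gap that is adjacent to a vertex or a last crossing, or that occurs in a longer relation. So these relations leave at most $C$ unknowns.

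Conversely, every real solution of all the relations comes from a vector of $V_D$. Indeed, define $y_e$ and $t_j$ as the corresponding sums of gaps. The relations say that the boundary lengths of each annulus agree and that matched points differ by $t_j$, or by $\ell_j/2$. By induction along the separatrices, each marked point then has the prescribed position.

Thus the possible values of the unknowns form a subspace from a finite list. The form $\chi$ is nonzero and is a sum of at most $C$ gaps. Hence there is $v_0\in V_D$ on which every gap form has modulus at most $1$ and $|\chi(v_0)|\ge c$. Each $\psi$ is a sum of at most $C(1+|\psi(y)|/u)$ gaps, so a small constant multiple of $uv_0$ works.
\end{proof}

\begin{proposition}\label{volume}
The set of $y\in\B$ that have a $(u_i,w_i)$-channel for each $i\le k$ has volume at most
$$\vol(\B^+)\prod_{i=1}^k\frac{Cw_i}{u_i}.$$
\end{proposition}
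\begin{proof}
Discard the rational hyperplanes. Consider a sequence of types $\kappa_1,\dots,\kappa_k$ realized by some remaining $y\in\B$. Let $S(\kappa_1,\dots,\kappa_k)$ be the convex subset of $\B^+$ on which, for each $i$, the margins of $\kappa_i$ are at least $u_i/2$ and its error has modulus at most $2w_i$. Let $Z_k$ be the sum of the volumes of these sets, and $Z_0=\vol(\B^+)$. It suffices to prove $Z_k\le C(w_k/u_k)Z_{k-1}$.

Let $G(\kappa_k)$ be the convex subset of $S(\kappa_1,\dots,\kappa_{k-1})$ on which the margins of $\kappa_k$ are at least $u_k/2$ and its error $\chi$ has modulus less than $u_k/2$. By \eqref{scales}, it contains both $y$ and the point $y+v$ given by Lemma \ref{open}. So the range of $\chi$ on $G(\kappa_k)$ has length at least $cu_k$. By convexity,
$$\vol S(\kappa_1,\dots,\kappa_k)=\vol\big(G(\kappa_k)\cap\{|\chi|\le2w_k\}\big)\le C\frac{w_k}{u_k}\vol G(\kappa_k).$$
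At any point of $G(\kappa_k)$, the type $\kappa_k$ is found by following a separatrix until it first comes closer than $u_k/2$ to a corner. So for fixed $\kappa_1,\dots,\kappa_{k-1}$, each point belongs to at most $C$ of the sets $G(\kappa_k)$. Summing completes the proof.
\end{proof}

\section{The upper bound proof}\label{upper}
\begin{proposition}\label{circlebound}
Fix the combinatorics of a circle exchange with $m$ arcs and a flip. The set of $\xi\in\R^{m+1}$ for which $g_\xi$ is minimal and not uniquely ergodic has Hausdorff dimension at most $m$.
\end{proposition}

This implies Theorem \ref{upperthm}. Indeed, by Lemma \ref{circle} the cone over $\NUE_n$ is covered by countably many hyperplanes and countably many linear images of such sets with $m\le n-1$.

\subsection{Rational approximations}
Fix a small closed ball $U$ of parameters. Constants $c,C$ may now depend on $U$. Fix a large $K$, let $\e$ be a small constant multiple of $\e_K$, and let $R_0$ be large. Let $E$ be the set of $\xi\in U$ such that $g_\xi$ has no periodic point and $X(\xi)_R$ has a saddle connection of length at most $\e$ for all $R\ge R_0$. For large $Q$, let $P$ be the set of points of $Q^{-2}\Z^{m+1}$ within $Q^{-2}$ of $E$ in the maximum norm. We will prove
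\begin{equation}\label{goal}
|P|\le C'Q^{2m+\tau},
\end{equation}
where $C'$ may also depend on $K$ and $R_0$, and $\tau=\tau(K)\to0$ as $K\to\infty$. This gives $\Hdim(E)\le m+\tau/2$. By Masur's criterion, taking the union over $R_0$ and then letting $K\to\infty$ proves Proposition \ref{circlebound}.

Let $\Omega$ be a small ball about $[dz_2]$ in $H^1(X,\Sigma;\R)$. For $p\in P$ and $y\in\Omega$, develop the cylinder of $X(p)$ into a strip. Move its vertices vertically so that the edges have the heights prescribed by $y$, and glue as before. The resulting surfaces $X(p,y)$ are uniformly bi-Lipschitz to a fixed surface. They have the same vertical foliation as $X(p)$, and lengths of vertical saddle connections change by a factor of at most $2$. Since $p$ is rational, $X(p,y)$ has a diagram. Its widths are multiples of $Q^{-2}$, and $\frac12\le y_e\le CQ^2$.

\begin{lemma}\label{approx}
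Let $p\in P$ and $y\in\Omega$.
\begin{enumerate}
\item For $R_0\le R\le Q$, the surface $X(p,y)_R$ has a saddle connection of length at most $\e_K$.
\item An annulus has width at most $C/\ell_j$. A M\"obius band has width at most $C\min(1/Q,1/\ell_j)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $\xi\in E$ near $p$. Orbit segments of $g_\xi$ and $g_p$ that have the same itinerary drift apart by at most $CjQ^{-2}$ in $j$ steps.

(1) The surface $X(\xi)$ has a saddle connection of width at most $\e/R$ and height at most $\e R$. It is not horizontal, because $R$ is large. So the vertical leaf from its lower end passes within $\e/R$ of a vertex after at most $\e R$ steps. Since $\e RQ^{-2}\le\e/R$, the corresponding leaf for $p$ passes within $C\e/R$ of a vertex, either then or when the itineraries first differ. This gives a path between vertices of $X(p,y)_R$ of length at most $C\e$, along which $dz_2$ has positive integral. Tightening it yields a saddle connection.

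(2) The bound $C/\ell_j$ follows from the area. If a M\"obius band were wider than $C\ell_jQ^{-2}$, its middle part would have the same itinerary for $g_\xi$ during one period. The corresponding iterate of $g_\xi$ would be a reflection with a fixed point. So the width is at most $C\min(\ell_jQ^{-2},1/\ell_j)\le C/Q$.
\end{proof}

\subsection{The cost of divergence}
Let $Z_D\subset V_D$ be the set of vectors that arise from the surfaces $X(p,y)$ with diagram $D$.

\begin{lemma}\label{cost}
For every box, $\vol(Z_D\cap\B)\le C'Q^{\tau}\min(Q,Y)^{-1}\vol(\B^+)$, where $\tau\to0$ as $K\to\infty$.
\end{lemma}
\begin{proof}
Take a surface $X(p,y)$ with vector in $\B$, and let $R_0\le R\le\min(Q,Y)$. Apply Lemma \ref{square} to $X(p,y)_R$. Vertical and horizontal saddle connections of this surface have length at least $1$. So $A$ and $B$ lie neither on one vertical nor on one horizontal. Say that $B$ is on the bottom side of the square; the other case is symmetric.

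Follow the horizontal separatrix from $A$ until it is above $B$, and return to the original scale. At each crossing the edge extends upwards by at least $h=R/(2H)$. The last crossing is at height at most $R'=RH^{-K}$ above the lower end of its edge.

Call a crossing a \emph{record} if its height above the lower end of its edge is less than $h$ and less than all previous such heights. Two records cannot cross the same edge in the same direction. Otherwise, following both backwards until the earlier one reaches $A$, we would find a vertex less than $h$ above a crossing. So there are at most $C$ records.

Let $d_1>\dots>d_s$ be the heights of the records up to the first one with $d_s\le R'$. Put $d_0=h$ and replace $d_s$ by $R'$. The piece of the separatrix ending at the $i$th record is a $(d_{i-1},d_i)$-channel, and
$$\prod_{i=1}^s\frac{d_i}{d_{i-1}}=2H^{1-K}=2(R'/R)^{1-1/K}.$$

Start with $R=\min(Q,Y)$, and repeat with $R'$ in place of $R$ as long as $R\ge R_0$. Since $H\ge2$, we obtain at most $k_0=C(1+K^{-1}\log Q)$ channels. For each channel, round the first parameter down and the second up to a power of two. Discard the channel if the ratio of the second to the first exceeds $1/8$. The remaining parameters satisfy \eqref{scales} and
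$$\prod_i\frac{w_i}{u_i}\le C^{k_0}\Big(\frac{R_0}{\min(Q,Y)}\Big)^{1-1/K}.$$
Their exponents form a monotone sequence of at most $2k_0$ integers in an interval of length $\log_2Q+C'$. The number of such sequences, and also $C^{k_0}$, are at most $C'Q^{\tau}$ with $\tau=O(K^{-1}\log K)$. Now apply Proposition \ref{volume} to each sequence.
\end{proof}

\subsection{Counting}
A given flat surface equals $X(p,y)$ for at most $C$ pairs $(p,y)$. Indeed, a pair is determined, up to boundedly many choices, by $m+1$ saddle connections of bounded length, and our surfaces have boundedly many of those. For fixed $p$, the map $\Omega\to V_D$ is piecewise linear, and each piece is an isomorphism taking integer classes to integer vectors. So its Jacobian is bounded below. It follows that $|P|\vol(\Omega)$ is at most $C$ times the total volume of the vectors obtained, summed over diagrams and widths.

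Lemma \ref{approx} bounds the number of widths for each box, and the sets $\B^+$ have bounded overlap. By Lemma \ref{cost},
$$|P|\le C'Q^\tau\sum_D\int\prod_{\text{annuli}}\frac{Q^2}{\ell_j}\prod_{\text{M\"obius}}\min\Big(Q,\frac{Q^2}{\ell_j}\Big)\Big(\frac1Q+\sum_e\frac1{y_e}\Big)\,dy ,$$
where the integral is over $c\le y_e\le CQ^2$, $|t_j|\le2\ell_j$. Suppose that $D$ has $a$ annuli. Integrating the first product over the $t_j$ gives at most $CQ^{2a}$. By \eqref{dimension}, the edge lengths range over a space of dimension $m-a$.

The cores of the M\"obius bands are disjoint and one-sided. The intersection form shows that they are independent in $H_1(X;\Z/2)$. The torsion of $H_1(X;\Z)$ is $\Z/2$, so they satisfy at most one linear relation over $\R$. The same holds for their forms $\ell_j$.

For the term with $1/Q$, choose independent forms among these $\ell_j$, omitting at most one. Bound the chosen factors by $Q^2/\ell_j$ and the omitted factor by $Q$. For a term with $1/y_e$, choose forms $\ell_j$ that are independent together with $y_e$, omitting at most two. The omitted factors and $1/y_e$ contribute at most $Q^2/y_e$.

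In both cases the integrand is bounded by a product of factors $Q^2/\psi$ over independent integer forms $\psi$ with $c\le\psi\le CQ^2$. Its integral is at most $CQ^{2(m-a)}(\log Q)^m$. This proves \eqref{goal}, after a slight increase of $\tau$, and with it Theorem \ref{upperthm}.\qed

\section{An induction for rotations with flips}\label{Induction}
The notation from here on is independent of Sections \ref{Channels} and \ref{upper}.

\subsection{One step}
A \emph{block} $G$ is a piecewise isometric bijection of an interval, whose length we denote by $|G|$. We write $G\oplus G'$ for two blocks placed side by side, $\iota$ for the flip of an interval, and $\iota_p$ for the flip of length $p$. If $|\varphi|<\ell$ and $0<\theta<\ell$, put
$$[\ell,\theta;\varphi]=R_\theta\circ\varphi\quad\text{on }\R/\ell\Z,$$
where $R_\theta(z)=z+\theta$, and the block $\varphi$ is placed on an arc and extended by the identity.

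For a block $H$ of length $\delta$ and for $v>0$, consider the map of $[0,\delta+v)$ given by
$$z\mapsto H(z)+v\quad(z<\delta),\qquad z\mapsto z-\delta\quad(z>\delta).$$
If all its orbits meet $[0,v)$ in bounded time, we denote the first return map by $H^v$. For $v>\delta$ we have
\begin{equation}\label{long}
H^v(z)=H(z)+v-\delta\quad(z<\delta),\qquad H^v(z)=z-\delta\quad(z>\delta).
\end{equation}

\begin{lemma}\label{step}
Let $T=[\ell,\theta;G\oplus\iota_p\oplus\iota_q\oplus G']$, $u=|G|+p$ and $v=q+|G'|$. Put
$$t=\ell-p-q,\quad \ell'=\theta-t,\quad\theta'=2\theta-\ell,\quad u'=u-t,\quad v'=v-t .$$
Suppose that $0<\theta'<\ell'$, $u',v'>0$ and $u'+v'<\ell'$, and that
$$\varphi'=\iota\,(\iota G)^{u'}\oplus(G'\iota)^{v'}\iota$$
is defined. Then $T$ induces $[\ell',\theta';\varphi']$. If $p,q>t$, then $\varphi'=G\oplus\iota_{p-t}\oplus\iota_{q-t}\oplus G'$.
\end{lemma}
\begin{proof}
We use the following observation twice. Place a block $\Phi$ on $\R$, and suppose that all orbits of $R_\theta\Phi$ cross it in bounded time. Comparing positions before and after the crossing defines a bijection $\sigma(\Phi)$ of $\R/\theta\Z$. The first return map of $[\ell,\theta;\Phi_1\oplus\Phi_2]$ to the arc of length $\theta$ starting at the left end of $\Phi_1$ is then $R_{-\ell}\,\sigma(\Phi_2)\,\sigma(\Phi_1)$.

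First place $\Phi_1=G\oplus\iota_p$ on $[-u,0]$ and $\Phi_2=\iota_q\oplus G'$ on $[0,v]$. The hypotheses give $u,v<\theta<p+q$. So $\sigma(\Phi_i)$ is just $\Phi_i$ viewed on $\R/\theta\Z$. Let $J_1(z)=-p-z$ and $J_2(z)=q-z$, so that $J_2J_1=R_{p+q}$. The return map is
$$R_{-\ell}\Phi_2\Phi_1=R_{-t}\Psi_2\Psi_1,\qquad \Psi_1=J_1\Phi_1,\quad \Psi_2=R_{-p-q}\Phi_2J_2R_{p+q}.$$
The maps $\Psi_1$ and $\Psi_2$ are supported on the adjacent arcs $[-\theta,-p]$ and $[-p,\theta-p-q]$. These have lengths $s_1=\theta-p$ and $s_2=\theta-q$, and $s_1+s_2<\theta$. So $T$ induces $[\theta,\ell';\Psi_1\oplus\Psi_2]$.

Identify the support of $\Psi_1$ with $[0,s_1]$ and put $h=\theta-u$. Then $\Psi_1(z)=s_1-z$ on $[0,h]$, and $\Psi_1(h+z)=\iota G(z)$ for $0<z<|G|$. Apply the observation with step $\ell'=h+u'$. Modulo $\ell'$ we get
$$\sigma(\Psi_1)(z)=s_1-z\quad(0<z<h),\qquad \sigma(\Psi_1)(h+z)=s_1+(\iota G)^{u'}(z)\quad(0<z<u').$$
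Thus $\sigma(\Psi_1)$ is the block $\iota(\iota G)^{u'}$ on $[-u',0]$, followed by $z\mapsto s_1-z$.

The block $\Psi_2$ has the same form, with $G'\iota$ in place of $\iota G$, and it starts at $s_1$. So $\sigma(\Psi_2)$ is $z\mapsto2s_1+s_2-z$, followed by the block $(G'\iota)^{v'}\iota$ on $[s_1+s_2,s_1+s_2+v']$. The second return map is therefore $R_{s_1+s_2-\theta}\,\varphi'$, and $s_1+s_2-\theta=\theta'-\ell'$. The last assertion follows from \eqref{long}.
\end{proof}

The proof treats $G$ and $G'$ as unspecified maps. In particular, the visits of an orbit of $T$ to the support of $G'$ are exactly the applications of $G'$ in the formula for $\varphi'$.

\subsection{The family}
Let $S(a,b,v)$ be the first return map of the rotation $R_b$ of $\R/(a+b)\Z$ to $[0,v)$. We regard it as defined if every orbit meets this arc in bounded time. We need three elementary facts.
\begin{enumerate}
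\item[(S1)] If $\max(a,b)<v<a+b$, then $S(a,b,v)$ reverses the order of three intervals of lengths $v-b$, $a+b-v$, $v-a$. It translates them by $b$, $b-a$, $-a$.
\item[(S2)] If $H$ exchanges two intervals of lengths $a-s$ and $s$, then $H^v=S(a,s+v,v)$. Indeed, by (S1) the map that defines $H^v$ is $S(a,s+v,a+v)$.
\item[(S3)] Let $(a,b)^T=A(a^*,b^*)^T$, where $a^*,b^*>0$ and $A\in SL(2,\Z)$ is non-negative with column sums $m',m$. By the Euclidean algorithm, $R_b$ induces $R_{b^*}$ on $[0,a^*+b^*)$. The translation by $b^*$ takes $m'$ steps, and the translation by $-a^*$ takes $m$ steps.
\end{enumerate}

Fix $r\ge2$. For $x=(a_0,b_0,\dots,a_r,b_r,u,v)\in\R_+^{2r+4}$ put, whenever this makes sense,
$$T_x=\big[a_0+b_0,\,b_0;\ \iota\, S(a_1,b_1,u)\oplus S(a_r,b_r,v)\cdots S(a_2,b_2,v)\,\iota\big].$$
Let $\nu=1/(r-1)$, and let $\bar x^*$ be the point with $u=106$, $v=68$ and
$$(a_0,b_0)=(88,124),\quad(a_1,b_1)=(21,105),\quad(a_j,b_j)=(2\nu,68-\nu)\quad(j\ge2).$$
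Near $\bar x^*$, (S1) gives
\begin{equation}\label{standard}
T_x=[\ell,\theta;\ \iota_{f_1}\oplus\iota_{f_2}\oplus\iota_{f_3}\oplus\iota_{f_4}\oplus H\iota],\qquad H=H_2\oplus\dots\oplus H_r .
\end{equation}
Here $\ell=a_0+b_0$, $\theta=b_0$, the block $H_j$ exchanges two intervals of lengths $v-b_j$ and $s_j=a_j+b_j-v$, and
$$f_1=u-b_1,\quad f_2=a_1+b_1-u,\quad f_3=u-a_1,\quad f_4=v-\sum_{j\ge2}a_j .$$

Cut the circle at the left end of the first flip. Then \eqref{standard} becomes an fIET on $2r+4$ intervals, whose lengths are linear coordinates equivalent to $x$. Cutting instead at a variable point outside the blocks gives $2r+5$ intervals and one more free parameter. In both cases all division points are discontinuities. This covers every $n\ge8$.

Let $A=\operatorname{diag}(A_0,\dots,A_r,1,1)$ with non-negative $A_i\in SL(2,\Z)$. Suppose that a positive multiple of $x^*$ is near $\bar x^*$. By (S3),
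\begin{equation}\label{euclid}
T_{Ax^*}\text{ is defined and induces }T_{x^*}.
\end{equation}
The inducing arc starts at the left end of the blocks, and it contains them because $106+68<88+124$.

\subsection{The transition}
Apply Lemma \ref{step} to \eqref{standard} three times, with $(p,q)$ equal to $(f_3,f_4)$, then $(f_2,f_3)$, then $(f_3,f_4)$. Each time subtract $t$ from these two lengths. At $\bar x^*$ the values are as follows.
$$\begin{array}{c|cc|rrrr}
t&\ell&\theta&f_1&f_2&f_3&f_4\\\hline
&212&124&1&20&85&66\\
61&63&36&1&20&24&5\\
19&17&9&1&1&5&5\\
7&2&1&1&1&-2&-2
\end{array}$$
From the final values define new parameters by
\begin{gather*}
u=f_1+f_2+f_3,\qquad v=f_4+\sum_{j\ge2}a_j,\qquad(a_0,b_0)=(\ell-\theta,\theta),\\
(a_1,b_1)=(f_1+f_2,f_2+u),\qquad b_j=s_j+v\quad(j\ge2),
\end{gather*}
leaving $a_2,\dots,a_r$ unchanged. This defines an invertible linear map $L$ of $\R^{2r+4}$. The point $\bar x=L\bar x^*$ has
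$$(a_0,b_0)=(1,1),\quad(a_1,b_1)=(2,1),\quad(a_j,b_j)=(2\nu,\nu),\quad u=v=0 .$$

\begin{lemma}\label{transition}
If $x$ is near $\bar x$, has $u,v>0$, and $T_x$ is defined, then $T_{L^{-1}x}$ induces $T_x$.
\end{lemma}
\begin{proof}
The table shows that the inequalities in Lemma \ref{step} hold, and that the first two steps preserve the form \eqref{standard}. In the third step, $\iota G$ exchanges two intervals of lengths $f_1,f_2$, and $G'\iota=H$. Since $v<a_j$, the orbits that define $H^v$ pass through $H_2,\dots,H_r$ in turn. So $H^v=H_r^v\cdots H_2^v$. Now apply (S2).
\end{proof}

Let $\alpha_i=b_i/(a_i+b_i)$ be the rotation numbers. For $\zeta\in\R^{r+1}$, let $F(\zeta)$ be the span of the vectors $\partial_{b_i}-\zeta_i\partial_{a_i}$, $0\le i\le r$. Put $W=LF(0)$.

\begin{lemma}\label{transversal}
At $\bar x$, both $(d\alpha_0,\dots,d\alpha_r)$ and $(du,dv,d\alpha_2,\dots,d\alpha_r)$ are coordinates on $W$. If $\zeta$ is small, then $LF(\zeta)$ contains a unit vector on which $du=dv=0$ and $|d\alpha_0|,|d\alpha_1|\ge c|\zeta_2|$, throughout a fixed neighbourhood of $\bar x$.
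\end{lemma}
\begin{proof}
Consider a vector with $db_i=\beta_i$, $\sum_{j\ge2}da_j=-\omega$ and $da_0=da_1=du=dv=0$. The variations of $t$ in the three steps are $\beta_0-\omega$, $\beta_0-\beta_1$ and $3\beta_0-3\omega$. So its image under $L$ has
\begin{align*}
da_0&=4\omega-5\beta_0+\beta_1,& db_0&=-2\omega+4\beta_0-\beta_1,\\
da_1&=\beta_1-\beta_0,& db_1&=4\omega-7\beta_0+4\beta_1,\\
du&=4\omega-6\beta_0+2\beta_1,& dv&=4\omega-4\beta_0,
\end{align*}
and $db_j=da_j+\beta_j+dv$ for $j\ge2$.

On $W$ we have $\omega=0$. At $\bar x$, the forms $d\alpha_0$, $d\alpha_1$ and $d\alpha_j$ are nonzero multiples of $9\beta_0-2\beta_1$, $7\beta_1-13\beta_0$ and $\beta_j-4\beta_0$. This gives the first claim.

For the second, take $\beta_2=1$ and $\beta_j=0$ for $j>2$, so that $\omega=\zeta_2$. If $\zeta_0=\zeta_1=0$, the equations $du=dv=0$ give $\beta_0=\beta_1=\omega$, and then $(da_i,db_i)=(0,\omega)$ for $i=0,1$. For small $\zeta_0,\zeta_1$, the six displayed quantities remain linear forms in $\beta_0,\beta_1,\omega$, with nearby coefficients. So $(da_i,db_i)$ is $\omega$ times a vector close to $(0,1)$.
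\end{proof}

\section{Lower bounds}\label{lower}
\subsection{Construction}
In this section constants depend only on $r$. Let $O$ be the closed ball of a small radius $\rho$ about $\bar x$, and let $\mathcal H=\{u=v=0\}$.

\begin{definition*}
An affine $(r+1)$-plane $\Pi$ is \emph{$N$-admissible} if
\begin{itemize}
\item its direction is within $\rho$ of $W$;
\item it meets $\mathcal H$ within $\rho/4$ of $\bar x$;
\item on some unit vector tangent to $\Pi\cap\mathcal H$ we have $|d\alpha_0|,|d\alpha_1|\ge N^{-2}$ throughout $O$.
\end{itemize}
\end{definition*}

By Lemma \ref{transversal}, if $\rho$ is small, then $(\alpha_0,\dots,\alpha_r)$ and $(u,v,\alpha_2,\dots,\alpha_r)$ are uniformly bi-Lipschitz coordinates on $\Pi\cap O$.

\begin{lemma}\label{farey}
Let $0<\xi<1$, $M\ge1$ and $1/(\xi M^2)\le h\le\frac14$. For $\alpha\in\R/\Z$ outside a set of measure $4\xi$, there are at least $\xi hM^2/2$ reduced fractions within $2h$ of $\alpha$ with denominator in $[\xi M,M]$.
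\end{lemma}
\begin{proof}
By Dirichlet's theorem, the intervals of radius $1/(mM)$ about reduced fractions with denominator $m\le M$ cover the circle. Those with $m<\xi M$ have total measure at most $2\xi$. By Markov's inequality, outside a set of measure $4\xi$ they cover at most half of $[\alpha-h,\alpha+h]$. The other intervals have length at most $2/(\xi M^2)$.
\end{proof}

\begin{proposition}\label{children}
Let $N$ be large, $0<\eta\le N^{-10}$, and let $\Pi$ be $N$-admissible. There are at least $N^{-C}\eta^{-2r}$ matrices $A$ as in \eqref{euclid} such that the maps $\Lambda=\eta^{-1}LA^{-1}$ have the following properties.
\begin{enumerate}
\item The plane $\Lambda\Pi$ is $N$-admissible, and $\Lambda$ multiplies distances in $\Pi$ by factors between $c\eta^{-2}$ and $C\eta^{-2}$.
\item The sets $\Pi\cap\Lambda^{-1}O$ lie in $O\cap\{100\eta\le u\le110\eta\}$, at mutual distance at least $c\eta^2$.
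\item The column sums $m_i',m_i$ of $A_i$ satisfy $c/\eta\le m_i'\le C/\eta$ and $\eta^{-1/2}\le m_i\le m_i'/10$. Moreover $m_j\le1/(N\eta)$ for $j\ge2$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix $\kappa>0$, small compared with $\rho$, and take $N>1/\kappa$ large. Let $\Delta$ be the set of points of $\Pi$ within $\rho/2$ of $\bar x$ at which $(u,v)=\eta(106,68)$. It is an $(r-1)$-ball of radius at least $\rho/5$.

Apply Lemma \ref{farey} to each $\alpha_i$ with $h=\kappa\eta$ and
$$(M,\xi)=(\kappa/\eta,\ c_0N^{-2})\ \text{ for }i=0,1,\qquad (M,\xi)=(1/(N\eta),\ c_0)\ \text{ for }i\ge2 .$$
By admissibility and Fubini's theorem, if the constant $c_0$ is small, then on at least half of $\Delta$ no $\alpha_i$ is exceptional. Choose $c\eta^{-(r-1)}$ such points at mutual distance at least $C\eta$. Near each of them we have at least $cN^{-2}\eta^{-1}$ fractions for each $i$. Altogether we get at least $N^{-C}\eta^{-2r}$ distinct tuples $(p_i/m_i)_{i=0}^r$.

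Fix a tuple. Let $\hat x\in\Pi$ be the point with $\alpha_i=p_i/m_i$, and let $\ell_i$ be the value of $a_i+b_i$ there. Denote the coordinates of $\bar x^*$ by $a_i^*,b_i^*$. Take $(m_i-p_i,p_i)$ as the second column of $A_i$. The first column of a matrix of determinant one is then determined up to adding multiples of the second. Choose it with sum $m_i'$ within $m_i$ of $\ell_i/(\eta a_i^*)$. The ratios $b/(a+b)$ of the two columns bound an interval $I_i$ of length $1/(m_im_i')$, which is much smaller than $\kappa\eta$. So $A_i$ is non-negative, and (3) holds.

There is a point $x'\in\Pi$, within $\kappa\eta$ of $\hat x$, at which each $(a_i,b_i)^T$ is a multiple of $A_i(a_i^*,b_i^*)^T$. By the choice of $m_i'$, the factors are $\eta(1+O(\kappa))$. Hence $|\Lambda x'-\bar x|\le C\kappa$.

Up to $O(1)$, the columns of $A_i$ are $m_i'$ and $m_i$ times the vector $(a_i,b_i)/\ell_i$ at $\hat x$. Put $\zeta_i=m_i/m_i'$. Cramer's rule gives, for any vector $d$,
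$$A^{-1}d=\sum_{i=0}^r m_i'\ell_i\,d\alpha_i(d)\,(\partial_{b_i}-\zeta_i\partial_{a_i})+O(|d|).$$
This gives the expansion in (1). It also shows that the direction of $\Lambda\Pi$ is within $C\eta$ of $LF(\zeta)$. We have $|\zeta|\le C\kappa$ and $\zeta_2\ge c/N$. So Lemma \ref{transversal} shows that $\Lambda\Pi$ is $N$-admissible.

The set $\Pi\cap\Lambda^{-1}O$ lies within $C\eta^2$ of $x'$, which gives the inclusion in (2). On this set $A^{-1}x$ is positive, so $\alpha_i\in I_i$. Distinct fractions with denominators $m,\tilde m\le\kappa/\eta$ differ by at least $1/(m\tilde m)\ge\eta^2$. If $\kappa$ is small, their intervals $I_i$ have length at most $1/(10m\tilde m)$. This gives the separation.
\end{proof}

Start with an admissible plane $\Pi$ and apply the proposition repeatedly, using parameters $N_k,\eta_k$ at step $k$, with $N_k$ non-decreasing. Pulling back to $\Pi$ gives nested compact pieces, and hence a Cantor set $\mathcal C\subset\Pi$.

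A point of $\mathcal C$ determines points $x_1,x_2,\dots\in O$ with $x_{k+1}=\Lambda_kx_k$. Put $T_k=T_{L^{-1}x_k}$, which is a map of the form \eqref{standard}. By \eqref{euclid}, $T_{x_k}$ is defined and induces $T_{k+1}$. By Lemma \ref{transition}, $T_k$ induces $T_{x_k}$.

\subsection{Minimality and invariant measures}
\begin{lemma}\label{minimal}
The map $T_1$ is minimal.
\end{lemma}
\begin{proof}
Otherwise it has a non-trivial invariant finite union of arcs. The trace of this set is non-trivial and invariant for each induced map. Every one of our inductions replaces a circle by an arc with its ends identified. This does not increase the number of boundary points, and it decreases that number if two of them lie outside the closed arc. We show that this happens at each passage from $T_{x_k}=R\varphi$ to $T_{k+1}$, which is absurd.

Let $J$ be the closed inducing arc. It contains the support of $\varphi$, and its length is $a'+b'=O(\eta_k)$, where $(a_0,b_0)^T=A_0(a',b')^T$. The rotation number of $R$ is near $\frac12$. The map $R^2$ is the rotation by $b_0-a_0=l'a'+lb'$, where $l',l$ are the differences of the entries in the two columns of $A_0$. Here $l\ne0$, since the second column is primitive and $m_0>2$, and $|l'-lm_0'/m_0|<1$. So $|b_0-a_0|>a'+b'$, and the arcs $J,RJ,R^2J$ are disjoint.

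Suppose that there is no boundary point outside $J$. Then our set or its complement contains everything outside $J$, and by invariance it also contains $J=T_{x_k}^{-1}(RJ)$. This is impossible, so there is a boundary point $z\notin J$. At least one of $Rz$ and $R^{-1}z$ lies outside $J$, and it is a second boundary point.
\end{proof}

\begin{lemma}\label{nonunique}
There is $C$ such that $T_1$ is not uniquely ergodic if $\sum_{k\ge1}C^k/N_k<10^{-3}$.
\end{lemma}
\begin{proof}
Let $B_k$ be the support of the block $H\iota$ of $T_k$. It occupies about $2/212$ of the circle. Each step of $T_{k+1}$ is an orbit segment of $T_k$. By the remark after Lemma \ref{step}, its visits to $B_k$ are the applications of $H_2,\dots,H_r$. By (S2), each of these uses at least one step of one of the rotations with index $j\ge2$.

A step of $T_{k+1}$ starting outside $B_{k+1}$ uses these rotations, if at all, only through the translations by $-a_j$ in (S1). By (S3) and Proposition \ref{children}(3), it visits $B_k$ at most $C/(N_k\eta_k)$ times. A step starting in $B_{k+1}$ visits $B_k$ at most $C/\eta_k$ times.

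Now view $T_{k+1}$ on the interval obtained by cutting at the left end of its blocks. A step in which the rotation translates by $-a_0$ moves the point left by a definite amount, because $a_0$ is near $88$ and the longest of the five blocks in \eqref{standard} has length near $85$. So among any $C$ consecutive steps, there is one in which the rotation translates by $b_0$. By (S3), such a step consists of at least $m_0'\ge c/\eta_k$ steps of $T_k$.

Take one step of $T_{K+1}$ starting outside all its blocks. It is an orbit segment of $T_K$ of length at least $\eta_K^{-1/2}$ that avoids $B_K$. For $k\le K$, let $\pi_k$ be the proportion of time that the corresponding segment of $T_k$ spends in $B_k$. The estimates above give
$$\pi_K=0,\qquad\pi_k\le C(\pi_{k+1}+1/N_k).$$
So $\pi_1<10^{-3}$. As $K\to\infty$, the empirical measures of these segments of $T_1$ accumulate on an invariant probability measure, which has no atoms by minimality. It gives $B_1$ mass at most $10^{-3}$, so it is not Lebesgue measure.
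\end{proof}

\subsection{The dimension}
We use the slicing inequality (see \cite[Theorem 7.7]{Mat}). If a subset of $\R^{2r+4}$ meets every plane of an open family of parallel $(r+1)$-planes in dimension at least $s$, then it has dimension at least $s+r+3$. Pass to the simplex, and add the position of the cut if $n$ is odd. For $n=2r+4$ or $n=2r+5$ we obtain a set of fIETs of dimension at least
\begin{equation}\label{slice}
n-2+(s-r).
\end{equation}
For large $N$, Lemma \ref{transversal} provides an open family of $N$-admissible planes. These are the planes near $\bar x$ parallel to $LF(\zeta)$, where $\zeta_2=1/N$ and the other $\zeta_i$ vanish.

\begin{proof}[Proof of Theorem \ref{exact}]
Take $N_k=e^{(k+k_0)^2}$ and $\eta_k=e^{-(k+k_0)^3}$, with $k_0$ large. By Lemmas \ref{minimal} and \ref{nonunique}, every point of $L^{-1}\mathcal C$ gives a minimal map that is not uniquely ergodic.

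Define a measure on $\mathcal C$ by dividing the mass of each piece equally among its children. Pieces of generation $k$ have mass at most $\prod_{j\le k}N_j^C\eta_j^{2r}$. Their mutual distance is at least $\delta_k=\prod_{j\le k}c\eta_j^2$. A set of diameter $\delta\in[\delta_{k+1},\delta_k)$ meets at most one of them. Since $\log N_k=o(|\log\eta_k|)$ and $\log\delta_{k+1}/\log\delta_k\to1$, its mass is at most $\delta^{r-o(1)}$.

Hence $\Hdim(\mathcal C)\ge r$. By \eqref{slice}, $\Hdim(\NUE_n)\ge n-2$. Theorem \ref{upperthm} gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{typical}]
Now keep $N$ fixed. At every step use all the children given by Proposition \ref{children} for the $I$ values $\eta=2^{-i}N^{-10}$, $1\le i\le I$. By part (2) of the proposition, they are separated by a distance that depends only on $I$ and $N$. The proof of Lemma \ref{minimal} still applies to every point of the resulting Cantor set.

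Give a child the weight $w=\eta^2/C$, where $C\eta^{-2}$ is the bound on expansion in part (1). Each value of $\eta$ contributes at least a constant $c(N)>0$ to $\sum w^r$. Choose $I$ with $Ic(N)>2$. Then there is $s>r$ such that $\sum w^s\ge1$ for the children of every piece.

Divide mass in proportion to $w^s$. If $\delta$ is the product of the weights leading to a piece, then its mass is at most $\delta^s$, and its children are at mutual distance at least $c(I,N)\delta$. The mass distribution principle gives $\Hdim(\mathcal C)\ge s$. By \eqref{slice} and Theorem \ref{upperthm},
$$\Hdim(\MF_n)\ge n-2+(s-r)>\Hdim(\NUE_n).\qedhere$$
\end{proof}

\end{document}
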